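\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cV}{\mathcal{V}}
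\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}

\title[Exterior square gamma factors at arbitrary level]{Exterior square gamma factors for supercuspidal representations of $\GL_n$: finite field factors at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ye and Zelingher expressed the Jacquet--Shalika exterior square gamma factor of a level zero supercuspidal representation of $\GL_n(F)$ through the residue field. We remove the level zero hypothesis, in every residual characteristic. Up to a monomial and a ratio of $L$-factors, the gamma factor is a finite field gamma factor of the cuspidal representation underlying the type. The simple character decides whether this finite factor is trivial or of exterior square, Asai or Bump--Friedberg type. For self-dual simple characters of positive level and odd $p$, we show by a local computation that the Jacquet--Shalika factor equals the Flicker factor of a level zero representation.
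\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$. Call an additive character of a $p$-adic field $K$ \emph{standard} if it is trivial on $\fp_K$ and induces $x\mapsto\exp(2\pi i\Tr(x)/p)$ on the residue field, where $\Tr$ is the trace to $\mathbb F_p$. Fix a standard character $\psi$ of $F$. Jacquet and Shalika \cite{JS} attached a family of zeta integrals to a generic representation $\pi$ of $\GL_n(F)$, $n\ge2$. Their functional equation, due to Matringe \cite{M} and Cogdell--Matringe \cite{CM}, defines the factor
\[
\gamma(s,\pi,\wedge^2,\psi)=\epsilon(s,\pi,\wedge^2,\psi)\,\frac{L(1-s,\tilde\pi,\wedge^2)}{L(s,\pi,\wedge^2)}.
\]

Suppose that $\pi$ is supercuspidal. By Bushnell and Kutzko \cite{BK}, it contains a maximal simple character $\theta$, attached to a field $E=F[\beta]$ of degree $d$ with $n=dm$. Once an extension $\bk$ of the Heisenberg representation of $\theta$ is fixed, $\pi=\pi(\tau)$ is determined by a level zero supercuspidal representation $\tau$ of $\GL_m(E)$ (see \S\ref{sec:types}). In turn, $\tau$ comes from a cuspidal representation $\pi_0$ of $\GL_m(\fe)$, where $\fe$ is the residue field of $E$. We write $\omega_\tau$ for its central character.

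Ye and Zelingher \cite{YZ1} defined an exterior square gamma factor for $\pi_0$. They proved that it equals $\gamma(s,\pi,\wedge^2,\psi)$ when $\pi$ has level zero and $\pi_0$ has no Shalika vector. They also proved that, in level zero, Shalika vectors account exactly for the poles of $L(s,\pi,\wedge^2)$. Jo \cite{Jo} wrote their finite factor, and its Asai and Bump--Friedberg analogs, as products of Gauss sums. In positive level, the factor was computed for simple supercuspidal representations, which have $m=1$, in \cite{YZ2}. Raghunathan \cite{R} has recently identified $\gamma(s,\pi,\wedge^2,\psi)$ with the Artin factor.

We determine how $\gamma(s,\pi,\wedge^2,\psi)$ depends on $\pi_0$ for every supercuspidal $\pi$. Call $\theta$ \emph{self-dual} if it is conjugate to $\theta^{-1}$. Let $\alpha$ be an irreducible representation of the wild inertia group that corresponds to $\theta$. The finite field factors $\Gamma$ below are defined in \S\ref{sec:finite}; $\Gamma(\pi_0,\wedge^2)$ is the factor of \cite{YZ1} whenever the latter is defined.

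\begin{thm}\label{thm:main}
Let $\theta$ be a maximal simple character of $\GL_n(F)$. One can choose $\beta$, $\bk$, $C\in\mathbb C^\times$ and $c\in E^\times$ so that every supercuspidal representation $\pi=\pi(\tau)$ containing $\theta$ satisfies
\begin{equation}\label{eq:main}
\gamma(s,\pi,\wedge^2,\psi)=C\,\omega_\tau(c)^{-1}\,|c|_E^{\frac m2(\frac12-s)}\;\Gamma_\theta(\pi_0)\;\frac{L(1-s,\tilde\pi,\wedge^2)}{L(-s,\tilde\pi,\wedge^2)}.
\end{equation}
The factor $\Gamma_\theta$ is given by the following table. In the last three rows $\theta$ is self-dual, and $E_0=F[\beta^2]$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{4.7cm}|c|p{3.9cm}}
kind & condition on $\theta$ & $\Gamma_\theta(\pi_0)$ & $L(s,\pi,\wedge^2)\ne1$ exactly when\\ \hline
\textup{I} & not self-dual & $1$ & never\\
\textup{II} & level zero; or $p=2$ and $\alpha$ orthogonal & $\Gamma(\pi_0,\wedge^2)$ & $\pi_0$ has a Shalika vector\\
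\textup{III} & $p\ne2$ and $E/E_0$ unramified quadratic; or $p=2$ and $\alpha\not\cong\alpha^\vee$ & $\Gamma(\pi_0,\As)$ & $\pi_0$ has a $\GL_m(\fe_0)$-fixed vector, where $[\fe:\fe_0]=2$\\
\textup{IV} & $p\ne2$ and $E/E_0$ ramified quadratic; or $p=2$ and $\alpha$ symplectic & $\Gamma(\pi_0)\Gamma(\pi_0,\wedge^2)$ & $\pi_0$ has a Shalika vector, or $m=1$ and $\pi_0$ is trivial
\end{tabular}
\end{center}
Moreover, $C=1$ for kinds \textup{III} and \textup{IV}, $C^4=1$ for kind \textup{II}, and $C=c=1$ in level zero.
\end{thm}

The level zero case is the theorem of \cite{YZ1}, written with Gauss sums. The statement of \cite{YZ1} does not carry over unchanged. For instance, if $m=2$ and $\pi_0$ has trivial central character, then $\pi_0$ has a Shalika vector, but $L(s,\pi,\wedge^2)=1$ for kinds I and III.

For odd $p$, whenever $\Gamma_\theta$ is non-trivial, we determine all the data in \eqref{eq:main} inside type theory.

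\begin{thm}\label{thm:flicker}
Let $p$ be odd, and let $\theta$ be self-dual of positive level. One can choose $\beta$ so that $E/E_0$ is quadratic and the Galois involution $\iota$ of $E^m\cong F^n$ inverts $\theta$. Some extension $\bk$ has a non-zero vector fixed by all elements of its domain that commute with $\iota$. For any such $\bk$ and every $\tau$,
\[
\gamma(s,\pi(\tau),\wedge^2,\psi)=\gamma^{\Fl}(s,\tau).
\]
The right side is Flicker's Asai gamma factor for $E/E_0$, formed with the characters $\psi(\ell(x))$ of $E$ and $\psi(\ell(\beta x))$ of $E_0$. Here $\ell:E\to F$ is the linear form attached to $\theta$ in \S\ref{sec:position}; for minimal $\beta$ it is the coefficient of $\beta^{d-1}$.

Choose $\nu\in E_0^\times$ such that $x\mapsto\psi(\ell(\beta\nu x))$ is standard on $E_0$. Then \eqref{eq:main} holds with $C=1$ and
\[
c=\nu^m(2\beta)^{m-1}\quad(E/E_0\text{ unramified}),\qquad c=\nu^m\beta^{m-1}\quad(E/E_0\text{ ramified}).
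\]
\end{thm}

In Section \ref{sec:finite} we define the finite field factors and compare them with the factors of tame representations.

In Section \ref{sec:odd} we prove Theorem \ref{thm:flicker} by evaluating the Jacquet--Shalika integral on lifted Whittaker functions. The equality of the two gamma factors is proved without the Langlands correspondence. The closest precedent is the work of Pa\v sk\=unas and Stevens \cite{PS}. They reduced the Rankin--Selberg factor of $\pi_1\times\tilde\pi_2$ to level zero when $\pi_1$ and $\pi_2$ share a simple character, and our form $\ell$ plays the role of their numerical invariant. Placing a type compatibly with both an involution and a Whittaker datum is an idea of \cite{AKMSS}. Normalizing $\bk$ by a fixed vector follows S\'echerre, whose study of self-dual types \cite{S} is closely related to the last column of the table for odd $p$.

In Section \ref{sec:rest} we treat the remaining cases on the Galois side, using the preprint \cite{R}, the description of the correspondence in \cite{BH2}, and a theorem of Deligne and Henniart \cite{DH}. There we get exact formulas for $C$ and $c$ in terms of $\alpha$, and $\bk$ is specified through the correspondence. We do not obtain formulas for them in terms of $\beta$ in those cases.

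\section{Gamma factors over a finite field}\label{sec:finite}

\subsection{Preliminaries and notations}
Let $Q=|\fe|$, and write $\fe_j$ for the extension of $\fe$ of degree $j\ge1$. Let $\xi$ be a regular character of $\fe_m^\times$ associated with $\pi_0$. For a character $\chi$ of the multiplicative group of a finite field $\mathbb F$, put
\[
G(\chi)=|\mathbb F|^{-1/2}\sum_{x\in\mathbb F^\times}\chi(x)^{-1}\exp(2\pi i\Tr(x)/p).
\]
Then $G(\chi^p)=G(\chi)$. Define
\[
\Gamma(\pi_0)=(-1)^{m-1}G(\xi),\qquad
\Gamma(\pi_0,\wedge^2)=G\bigl(\xi|_{\fe_{m/2}^\times}\bigr)\prod_{0<i<m/2}G(\xi^{1+Q^i}),
\]
where the factor with $\fe_{m/2}$ is omitted for odd $m$. If $\fe$ is quadratic over $\fe_0$, let $Q_0=|\fe_0|$, let $\fe'$ be the extension of $\fe_0$ of degree $m$, and define
\[
\Gamma(\pi_0,\As)=G\bigl(\xi|_{\fe'^\times}\bigr)\prod_{0<i<m,\ i\text{ odd}}G(\xi^{1+Q_0^i}),
\]
where the factor with $\fe'$ is omitted for even $m$. See \cite{Jo} for the functional equations over finite fields that produce these products.

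We use two known criteria. The representation $\pi_0$ has a Shalika vector if and only if $m$ is even and $\xi$ is trivial on $\fe_{m/2}^\times$ \cite[\S2.3]{YZ1}. It has a $\GL_m(\fe_0)$-fixed vector if and only if its contragredient is its Galois conjugate \cite{G}. By regularity of $\xi$, this means that $m$ is odd and $\xi$ is trivial on $\fe'^\times$.

\subsection{Tame representations}
Artin factors are normalized with self-dual measures, and $\lambda_{K'/K}$ is the Langlands constant. For a quadratic extension $K/K_0$ with character $\omega_{K/K_0}$, let $\As$ denote tensor induction. If $\dim\phi=m$, then
\begin{equation}\label{eq:detAs}
\det\As(\phi)=\omega_{K/K_0}^{\binom m2}\,(\det\phi|_{K_0^\times})^m .
\end{equation}

Let $Y$ be a tame representation of the Weil group $W_K$, and let $\psi_K$ be standard. Then
\begin{equation}\label{eq:tame}
\gamma(s,Y,\psi_K)=\epsilon_0(Y)\,\frac{L(1-s,Y^\vee)}{L(-s,Y^\vee)}
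\end{equation}
for a constant $\epsilon_0(Y)$. If $Y$ is induced from a tame character $\chi$ of the unramified extension $K_f$ of degree $f$, then $\epsilon_0(Y)=(-1)^{f-1}G(\bar\chi)$, where $\bar\chi$ is the residual character. For $f=1$ this is Tate's formula, and in general it follows from $\lambda_{K_f/K}(\psi_K)=(-1)^{f-1}$. Every irreducible tame representation is of this form, so $\epsilon_0(Y)$ depends only on the restriction of $Y$ to inertia.

\begin{prop}\label{prop:finite}
Let $K$ have residue field $\fe$, and let $\phi$ be the parameter of a level zero supercuspidal representation of $\GL_m(K)$ built from $\pi_0$. For a quadratic extension $K/K_0$, let $\lambda=\lambda_{K/K_0}$, taken at a standard character.
\begin{enumerate}
\item $\epsilon_0(\wedge^2\phi)=\Gamma(\pi_0,\wedge^2)$.
\item If $p=2$, then $\epsilon_0(\Sym^2\phi)=\Gamma(\pi_0)\Gamma(\pi_0,\wedge^2)$.
\item If $K/K_0$ is unramified, then $\lambda^{-\binom m2}\epsilon_0(\As\,\phi)=\Gamma(\pi_0,\As)$.
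\item If $K/K_0$ is ramified and $p\ne2$, then $\lambda^{-\binom m2}\epsilon_0(\As\,\phi)=\det\phi(2)^{m-1}\Gamma(\pi_0)\Gamma(\pi_0,\wedge^2)$.
\end{enumerate}
The $L$-factors of these four representations are non-trivial exactly under the conditions listed in Theorem \ref{thm:main} for kinds \textup{II}, \textup{IV}, \textup{III}, \textup{IV} respectively.
\end{prop}

\begin{proof}
The representation $\phi$ is induced from a tame character of $K_m^\times$ lifting $\xi$. By Mackey's formula, $\wedge^2\phi$ is a sum of representations induced from characters of unramified extensions, and their residual characters are those in $\Gamma(\pi_0,\wedge^2)$. The signs $(-1)^{f-1}$ multiply to $1$. This gives (1).

For $\Sym^2\phi$ there is one more summand, with $f=m$ and residual character $\xi^2$. Since $G(\xi^2)=G(\xi)$ for $p=2$, we get (2).

In (3), the residual characters are those in $\Gamma(\pi_0,\As)$. There are $\lfloor m/2\rfloor$ summands with $f=2m$ and, for odd $m$, one with $f=m$. The total sign is $(-1)^{\binom m2}$, and $\lambda=-1$.

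In (4), the conjugation of $K/K_0$ acts trivially on residue fields. Hence $\As\,\phi$ agrees on inertia with $\phi_0\oplus\Ind_{K/K_0}\wedge^2\phi$, where $\phi_0$ is induced from a lift of $\xi$ to the unramified extension of $K_0$ of degree $m$. We have $\epsilon_0(\phi_0)=\Gamma(\pi_0)$. A standard character of $K_0$ composed with the trace is $x\mapsto\psi_K(2x)$ with $\psi_K$ standard. So inductivity and (1) give (4).

Finally, an $L$-factor is non-trivial exactly when one of the residual characters is trivial. Regularity of $\xi$ excludes $\xi^{1+Q^i}=1$ for $0<i<m/2$ and $\xi^{1+Q_0^i}=1$ for $0<i<m$. It allows $\xi=1$ only for $m=1$. The remaining possibilities are the two criteria above.
\end{proof}

\section{The relation with the Flicker integral}\label{sec:odd}

\subsection{Preliminaries and notations}\label{sec:types}
We recall facts from \cite{BK}; see also \cite{BH2,PS}. The character $\theta$ is attached to $\beta$ and a hereditary order $\fA$ with radical $\fP$ and normalizer $\fK$. The order $\fB=\fA\cap M_m(E)$ is maximal, with radical $\mathfrak Q$. We put $\bJ_E=E^\times\fB^\times$. There are groups $H^1\subset J^1\subset J^0\subset\bJ\subset\fK$, where $H^1$ is the domain of $\theta$ and $\bJ$ is its normalizer. They satisfy
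\[
J^1\subset1+\fP,\qquad J^0=\fB^\times J^1,\qquad\bJ=\bJ_EJ^1,\qquad\bJ_E\cap J^1=1+\mathfrak Q.
\]
The pairing $\theta([x,y])$ makes $\cV=J^1/H^1$ a symplectic space over $\mathbb F_p$, and a unique irreducible representation $\eta$ of $J^1$ contains $\theta$.

By an \emph{extension} $\bk$ we mean an extension of $\eta$ to $\bJ$ whose restriction to $J^0$ is a $\beta$-extension. A level zero supercuspidal representation $\tau$ of $\GL_m(E)$ is compactly induced from a representation $\bt$ of $\bJ_E/(1+\mathfrak Q)=\bJ/J^1$ extending $\pi_0$. Let $\pi(\tau)$ be the representation compactly induced from $\bk\otimes\bt$. These are exactly the supercuspidal representations containing $\theta$. Maximal simple characters of $\GL_n(F)$ in the same endo-class are conjugate.

For the rest of this section, $p$ is odd and $\theta$ is self-dual of positive level. Write $\beta\fA=\fP^{-k}$, and put $r=\lfloor(k+1)/2\rfloor$ and $r'=k+1-r$. Then $1+\fP^r\subset J^1$ and $1+\fP^{r'}\subset H^1$. On $1+\fP^{r'}$ we have $\theta=\psi_\beta$, where $\psi_\beta(1+x)=\psi(\tr\beta x)$. The annihilator of $\fP^i$ under $\psi(\tr xy)$ is $\fP^{1-i}$. Since $\bJ$ normalizes $\theta$,
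\begin{equation}\label{eq:commute}
j\beta j^{-1}\in\beta+\fP^{r-k}\qquad(j\in\bJ).
\end{equation}

Given a basis $e_1,e_2,\dots$, let $V_i$ be the span of $e_1,\dots,e_i$. Let $U$ be the upper unitriangular group, and put $\psi_U(u)=\psi(\sum u_{i,i+1})$. Put $\iota=\mathrm{diag}(1,-1,1,-1,\dots)$, with eigenspaces $V^\pm$ and projectors $p_\pm$. For a group $A$, write $A^\iota$ for the centralizer of $\iota$ in $A$.

If $z=y^{-1}\iota y\iota$ lies in a pro-$p$ group, then $yz^{1/2}$ commutes with $\iota$. Hence $\iota$-fixed points lift through quotients by $\iota$-stable pro-$p$ subgroups. Likewise, for $\iota$-stable closed subgroups $A$ and $B$ with $A\cap B$ pro-$p$,
\begin{equation}\label{eq:fixed}
\text{every element of $AB$ that commutes with $\iota$ lies in $A^\iota B^\iota$.}
\end{equation}

\subsection{The position of the type}\label{sec:position}
We first treat a maximal simple character $\theta_1$ of $\GL_d(F)$ in the endo-class of $\theta$. In the next lemma and its proof, the notation above refers to $\theta_1$.

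\begin{lem}\label{lem:position}
One can choose $\beta$, and realize $\theta_1$ in $\mathrm{Aut}_F(E)$, so that:
\begin{enumerate}
\item $E$ is quadratic over $E_0=F[\beta^2]$, and the conjugation of $E/E_0$ inverts $\theta_1$;
\item $E_0$ has an $F$-basis $x_1=1,x_2,\dots,x_{d/2}$ such that $\theta_1=\psi_U$ on $U\cap H^1$ for the basis $x_1,\beta x_1,x_2,\beta x_2,\dots$ of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The supercuspidal representations containing $\theta_1$ correspond bijectively to the extensions $\Lambda$ of $\eta$ to $E^\times J^1$. Fix a uniformizer $\varpi_F$, and consider those $\Lambda$ that are trivial on $\varpi_F$ and have determinant of $p$-power order. As $\dim\eta$ is a power of $p$, they form a torsor under the characters of $p$-power order of $E^\times/\varpi_F^{\mathbb Z}(1+\fp_E)$. Their number is odd and duality permutes the induced representations, so one of these is self-dual. By Blondel's theorem on self-dual supercuspidal representations \cite[Theorem 1]{Bl}, we may therefore choose $\beta$ with $[E:E_0]=2$, and an element $\iota'$ that conjugates $\beta$ to $-\beta$ and $\theta_1$ to $\theta_1^{-1}$.

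Work in the standard basis of $F^d$. Let $\mathcal X$ be the set of conjugates of $\theta_1$ that agree with $\psi_U$ wherever both are defined. Since $U\cap\bJ\subset J^1$, this condition is equivalent to $\Hom_{U\cap\bJ}(\Lambda,\psi_U)\ne0$. By existence and uniqueness of Whittaker models, $\mathcal X$ is a single $U$-orbit \cite[Proposition 1.3]{PS}. Inversion followed by conjugation by $\iota$ is an involution of $\mathcal X$. Suppose that it sends $\theta'$ to its conjugate by $u\in U$. The orbit of $\theta'$ under an $\iota$-stable compact subgroup of $U$ containing $u$ is then stable, and has $p$-power cardinality. So there is a fixed point. We may thus assume that $\theta_1\in\mathcal X$ and that $\iota$ inverts $\theta_1$.

Now $\iota'\iota\in E^\times J^1$. After multiplying $\iota'$ by an element of $E^\times$, we have $\iota'\iota\in J^1$. Then $\iota'^2\in1+\fp_{E_0}$, and dividing $\iota'$ by the square root of this element makes it an involution. The element $(\iota'\iota)^{1/2}\in J^1$ conjugates $\iota$ to $\iota'$. After conjugating $\beta$ by $J^1$, we therefore have $\iota\beta\iota=-\beta$. Under the identification $x\mapsto xe_1$ of $E$ with $F^d$, the involution $\iota$ is the conjugation of $E/E_0$. In particular $p_\pm\in\fA$.

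On $U\cap(1+\fP^{r'})$ we have $\psi_\beta=\psi_U$. Taking annihilators gives
\begin{equation}\label{eq:hess}
\beta\in\beta_0+\fP^{r-k}\quad\text{for some $\beta_0$ with $\beta_0e_i\in e_{i+1}+V_i$ for $i<d$.}
\end{equation}
The element $y=1+p_-(\beta_0-\beta)p_+\beta^{-1}$ lies in $1+\fP^r\subset J^1$ and commutes with $\iota$. It satisfies $y\beta y^{-1}p_+=p_-\beta_0p_+$. Replacing $\beta$ by $y\beta y^{-1}$, we get $\beta e_{2i-1}\in e_{2i}+V_{2i-1}$. We may now replace $e_{2i}$ by $\beta e_{2i-1}$ without changing $U$, $\psi_U$ or $\iota$. Since $V^+=E_0e_1$, the lemma follows.
\end{proof}

Fix data as in the lemma; note that \eqref{eq:hess} follows from (2). Let $\ell:E\to F$ be the coordinate along the last basis vector $\beta x_{d/2}$. It vanishes on $E_0$.

If $\beta$ is minimal, we can take $x_i=\beta^{2i-2}$. Indeed, $\psi_\beta=\psi_U$ on $U$ for this basis. Also $H^1=(1+\fp_E)(1+\fP^{r'})$, and $U$ fixes $1\in E$, so $U\cap H^1\subset1+\fP^{r'}$.

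We pass to $V=Ev_1\oplus\dots\oplus Ev_m$, with the $F$-basis $e_1,\dots,e_n$ made of $m$ consecutive copies of the basis of $E$. Then $e_1=v_1$, $V^+=\bigoplus E_0v_j$ and $e_{2i}=\beta e_{2i-1}$. Let $a$ be the largest integer such that $\psi\circ\ell$ is non-trivial on $\fp_E^a$. Put $|y|=|y|_E^{1/d}$ and
\[
\Bigl\|\sum y_jv_j\Bigr\|=\max_j|y_j\varpi_E^{ja}|.
\]
Let $\fA$ be the order of this norm, so that $\fK$ is its group of similitudes. We may take $\theta$ to be the transfer of $\theta_1$ to $\fA$.

The group $H^1$ has an Iwahori decomposition with respect to the blocks $Ev_j$. The character $\theta$ is trivial on the unipotent parts and equals $\theta_1$ on each block \cite[\S10]{BH1}. Hence $\iota$ inverts $\theta$. Write $\psi_U=\chi\chi'$, where
\[
\chi(u)=\psi\Bigl(\sum_{d\nmid i}u_{i,i+1}\Bigr),\qquad\chi'(u)=\psi\Bigl(\sum_{d\mid i}u_{i,i+1}\Bigr).
\]
Then $\theta=\chi$ on $U\cap H^1$. Applying \eqref{eq:hess} to each block, we get $\beta_0\in\beta+\fP^{r-k}$ with $\beta_0V_i\subset V_{i+1}$ for all $i<n$.

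Let $U_E=U\cap\GL_m(E)$. By \cite[Corollary 2.4, Lemma 2.5, Theorem 2.6]{PS}, we have the following for every extension $\bk$:
\begin{itemize}
\item $U\cap\bJ=(U_E\cap J^0)(U\cap J^1)$;
\item the image $\cU$ of $U\cap J^1$ in $\cV$ is Lagrangian;
\item there is a non-zero $\cL\in\Hom_{U\cap\bJ}(\bk,\chi)$.
\end{itemize}

The character $\chi'$ equals $\psi_b$, where $b(yv_j)=\ell(y)v_{j+1}$ and $v_{m+1}=0$. From $\ell(\fp_E^{a+1})\subset\fp_F$ and $F$-linearity we get $\ell(\fp_E^{a+i})\subset\fp_E^i$ for all $i$. So $b\in\fA$, and $\chi'$ is trivial on $U\cap J^1$. On $U_E$, the character $\chi$ is trivial and $\chi'$ is the Whittaker character of $\psi\circ\ell$. By the choice of $a$, it descends to a non-degenerate character of the unitriangular subgroup of $\GL_m(\fe)$.

\subsection{The support of the integral}
In our basis the Shalika subgroup is $S=NG_0$, where $N=1+\Hom_F(V^-,V^+)$ and $G_0=\mathrm{Aut}_F(V^+)$. The group $G_0$ acts on $V^-$ by $g(\beta x)=\beta gx$. The Shalika character $\Psi$ is $\psi_\beta$ on $N$ and is trivial on $G_0$. Note that $G_0$ contains $\GL_m(E)^\iota=\GL_m(E_0)$, and that $\Psi=\chi=\psi_U$ on $S\cap U$.

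\begin{prop}\label{prop:support}
We have $S\cap U\bJ=(S\cap U)(S\cap\bJ)$. Moreover, $N\cap\bJ\subset1+\fP^r$ and
\[
S\cap\bJ=(N\cap J^1)(G_0\cap\bJ)=\bJ_E^\iota\,(S\cap J^1).
\]
\end{prop}

\begin{proof}
Let $h=(1+X)g\in S\cap U\bJ$, with $1+X\in N$ and $g\in G_0$.

\emph{Step 1: reduction to $h\in\fK$.} This is a version, for norms, of the estimates in \cite[\S5]{JS}. Put
\[
\|x\|_h=\|h^{-1}x\|,\qquad\mu_i(h)=\min_{y\in V_{i-1}}\|e_i+y\|_h.
\]
Since $h\in U\fK$, there is $t>0$ with $\mu_i(h)=t\mu_i(1)$ for all $i$. The norm $\|\cdot\|_g$ is split by $V^+\oplus V^-$, and $\|\beta x\|_g=|\beta|\,\|x\|_g$ on $V^+$. Hence $\mu_{2i}(g)=|\beta|\mu_{2i-1}(g)$. The same relation holds for $1$, and therefore for $h$.

The norms $\|\cdot\|_h$ and $\|\cdot\|_g$ agree on $V^+$ and induce the same norm on $V/V^+$. This gives the two inequalities in
\[
\mu_{2i}(g)\le\mu_{2i}(h)=|\beta|\mu_{2i-1}(h)\le|\beta|\mu_{2i-1}(g)=\mu_{2i}(g).
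\]
So $\mu_i(h)=\mu_i(g)$ for all $i$. We can thus choose $f_i\in e_i+V_{i-1}$ with $\|f_i\|_h=\mu_i(h)$ and $f_{2i-1}\in V^+$. Vectors attaining these minima form an orthogonal basis. The images of the $f_{2i}$ attain the corresponding minima in $V/V^+$, so they are orthogonal there as well.

The image of $\beta f_{2i-1}$ in $V/V^+$ has norm $\mu_{2i}(h)$. Hence $\beta f_{2i-1}\equiv f_{2i}+\sum_{j<i}c_jf_{2j}$ modulo $V^+$, with $\|c_jf_{2j}\|_h\le\mu_{2i}(h)$. Replace $f_{2i}$ by this combination. Then $e_i\mapsto f_i$ defines an element $u_h\in S\cap U$. Define $u_1$ in the same way for $h=1$. The element $h^{-1}u_hu_1^{-1}$ multiplies $\|\cdot\|$ by $t$. Thus $h\in(S\cap U)(S\cap\fK)$, and we may assume that $h\in\fK$.

\emph{Step 2: reduction to $X=0$.} Write $h=uj$ with $u\in U$ and $j\in\bJ$. Then $u\in\fK$. Also $g\in\fK$, because $g^{\pm1}$ is the block diagonal part of $h^{\pm1}$. By \eqref{eq:commute},
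\[
X\beta p_+=p_+h\beta h^{-1}p_+\equiv Y:=p_+u\beta_0u^{-1}p_+\pmod{\fP^{r-k}}.
\]
We have $Ye_{2i-1}\in V_{2i-1}$. So $1+Y\beta^{-1}\in N\cap U$ and $X\equiv Y\beta^{-1}\pmod{\fP^r}$. Since $g$ normalizes $N\cap(1+\fP^r)\subset J^1$, we get $h\in(N\cap U)\,g\,(N\cap J^1)$. We may therefore assume that $h=g$.

If $h\in\bJ$, the same computation with $u=1$ gives $Y\equiv p_+\beta p_+=0$. So in that case $X\in\fP^r$ and $g\in\bJ$.

\emph{Step 3.} By \eqref{eq:fixed}, $g=uj$ with $u\in U^\iota$ and $j\in\bJ^\iota$. Let $u_0,j_0\in G_0$ agree with $u,j$ on $V^+$. Then $g=u_0j_0$ and $u_0\in U$. Moreover, by \eqref{eq:commute},
\[
j^{-1}j_0=p_++j^{-1}\beta j\beta^{-1}p_-\in1+\fP^r.
\]
So $j_0\in\bJ$, which proves the first assertion. The others follow from the end of Step 2, together with $\bJ^\iota=\bJ_E^\iota(J^1)^\iota$ and $\bJ_E^\iota\subset G_0$.
\end{proof}

\subsection{A Shalika vector in $\bk$}
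The involution $\iota$ inverts the form on $\cV$, so its eigenspaces $\cV^\pm$ are complementary Lagrangians. The space $\cV^+$ is the image of $(J^1)^\iota$, and $\theta$ is trivial on $(H^1)^\iota$. Hence the $(J^1)^\iota$-fixed vectors of $\eta$ form a line $\mathbb Cv_+$. For any extension $\bk$, the group $\bJ^\iota$ acts on this line by a character $\vartheta$.

\begin{lem}\label{lem:kappa}
There is an extension $\bk$ with $\vartheta=1$.
\end{lem}

\begin{proof}
Start with any $\bk$. Let $t\in\GL_m(E_0)$ be diagonal, with entries roots of unity of order prime to $p$. The space of $\eta$ is the direct sum of the lines $\eta(y)\mathbb Cv_+$, for $y\in J^1/(J^1)^\iota H^1$, and $t$ permutes these lines. By coprimality, a coset fixed by $t$ contains an element commuting with $t$. So $t$ acts on the corresponding line by $\vartheta(t)$, and $\tr\bk(t)$ is a positive multiple of $\vartheta(t)$. Permuting the entries of $t$ gives a conjugate of $t$ in $\fB^\times$. It therefore does not change $\vartheta(t)$.

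Let $\fe_0$ be the residue field of $E_0$. The image of $(\fB^\times)^\iota$ in $\GL_m(\fe)$ is $\GL_m(\fe_0)$ if $E/E_0$ is unramified. Otherwise it is a Levi subgroup containing the diagonal torus. As $p$ is odd, its characters factor through the determinants of the blocks. By the permutation invariance, $\vartheta=\vartheta_0\circ\det$ on this group, for a character $\vartheta_0$ of $\fe_0^\times$. Twisting $\bk$ by a tame character of $E^\times$ composed with $\det$ makes $\vartheta_0$ trivial. A further twist by a character of $\bJ/J^0\cong\mathbb Z$ makes $\vartheta$ trivial.
\end{proof}

From now on, $\bk$ is any extension with $\vartheta=1$. Put
\[
v_S=\int_{N\cap J^1}\Psi(x)^{-1}\eta(x)v_+\,dx.
\]
By Proposition \ref{prop:support}, $S\cap\bJ$ acts on $v_S$ by $\Psi$.

\begin{lem}\label{lem:nonzero}
$\cL(v_S)\ne0$.
\end{lem}

\begin{proof}
The function $\varphi(y)=\cL(\eta(y)v_+)$ on $J^1$ is non-zero, since $\eta$ is irreducible. For $x\in(U\cap J^1)^\iota$ we have $\chi(x)=1$, and so
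\[
\varphi(y)=\varphi(xy)=\theta([x,y])\varphi(yx)=\theta([x,y])\varphi(y).
\]
Thus $\varphi$ is supported on the preimage of $(\cU\cap\cV^+)^\perp=\cU+\cV^+$, which is $(U\cap J^1)H^1(J^1)^\iota$. It follows that $\varphi(1)\ne0$.

Let $x=1+X\in N\cap J^1$ with $\varphi(x)\ne0$. Then $X\in\fP^r$. The class of $x$ lies in $\cV^-\cap(\cU+\cV^+)$, which is contained in $\cU$ because $\cU$ is $\iota$-stable. So for every strictly upper triangular $Y\in p_+\fP^rp_+$,
\[
1=\theta([1+X,1+Y])=\psi\bigl(\tr\beta(XY-YX)\bigr)=\psi(-\tr YX\beta).
\]
Therefore $X\beta p_+$ is upper triangular on $V^+$ modulo $p_+\fP^{1-r}p_+$. Multiplying by $\beta^{-1}$, we get $x=x'x''$ with $x'\in N\cap U\cap J^1$ and $x''\in N\cap(1+\fP^{r'})$. Hence
\[
\varphi(x)=\chi(x')\psi_\beta(x'')\varphi(1)=\Psi(x)\varphi(1).
\]
So $\cL(v_S)$ is a positive multiple of $\varphi(1)$.
\end{proof}

\subsection{A relation between the integrals}
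Let $\Phi$ be a Schwartz function on $\Hom_F(V^+,F)$, and let $e^*$ be the last coordinate on $V^+$. After a right translation of $W$ by a permutation matrix, the Jacquet--Shalika integral and its dual \cite[\S3.1]{YZ1} read
\begin{align*}
I(s,W,\Phi)&=\int_{(S\cap U)\backslash S}W(h)\Psi(h)^{-1}\Phi(e^*h)\,|\det h|^{s/2}\,dh,\\
\tilde I(s,W,\Phi)&=\int_{(S\cap U)\backslash S}W(h)\Psi(h)^{-1}\hat\Phi(h^{-1}e_1)\,|\det h|^{(s-1)/2}\,dh.
\end{align*}
Here $\hat\Phi(x)=\int\Phi(y)\psi(y(x))\,dy$, with the self-dual measure in the given coordinates. The two integrals converge in half-planes, and their continuations satisfy $\tilde I=\gamma(s,\pi,\wedge^2,\psi)I$.

Identify the space $E^m$ of row vectors with $\Hom_F(V,F)$ by $y\mapsto\ell(\beta y\,\cdot)$. This identifies $E_0^m$ with $\Hom_F(V^+,F)$, and $(0,\dots,0,1)$ with $e^*$. Put $\psi'(x)=\psi(\ell(\beta x))$ for $x\in E_0$. For $W'$ in the Whittaker model of $\tau$ with respect to $\psi\circ\ell$, Flicker's integrals are
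\begin{align*}
Z(s,W',\Phi)&=\int_{U_E^\iota\backslash\GL_m(E_0)}W'(g)\Phi(e^*g)\,|\det g|_{E_0}^{s}\,dg,\\
\tilde Z(s,W',\Phi)&=\int_{U_E^\iota\backslash\GL_m(E_0)}W'(g)\Phi^\flat(g^{-1}v_1)\,|\det g|_{E_0}^{s-1}\,dg,
\end{align*}
where $\Phi^\flat$ is the Fourier transform over $E_0$ for $\psi'$ and its self-dual measure. Their functional equation $\tilde Z=\gamma^{\Fl}(s,\tau)Z$ defines $\gamma^{\Fl}$. The two Fourier kernels coincide, so $\hat\Phi=t_0\Phi^\flat$ for a constant $t_0>0$.

Let $\phi_\tau$ be the parameter of $\tau$. Since $\psi\circ\ell=\psi'\circ\Tr_{E/E_0}(z\,\cdot)$ with $z=(2\beta)^{-1}$, the theorem of Beuzart-Plessis \cite[Theorem 1]{BP} gives
\begin{equation}\label{eq:BP}
\gamma^{\Fl}(s,\tau)=\omega_\tau(z)^{m-1}|z|_E^{\binom m2(s-\frac12)}\lambda_{E/E_0}(\psi')^{-\binom m2}\gamma(s,\As\,\phi_\tau,\psi').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:flicker}]
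Choose a $\chi'$-Whittaker functional $\cL_0$ on $\bt$ and a vector $w$ such that $\cL_0(\bt(g)w)$ restricts on $\fB^\times$ to the Bessel function of $\pi_0$. Then $\cL\otimes\cL_0$ is $\psi_U$-equivariant under $U\cap\bJ$. Define
\begin{align*}
W(uj)&=\psi_U(u)\,\cL(\bk(j)v_S)\,\cL_0(\bt(j)w)&&(u\in U,\ j\in\bJ),\\
W'(ug)&=\chi'(u)\,\cL_0(\bt(g)w)&&(u\in U_E,\ g\in\bJ_E),
\end{align*}
and extend both by zero. By compact induction, these are Whittaker functions of $\pi(\tau)$ and $\tau$, exactly as for the lifts in \cite[\S3.1]{YZ1}. They satisfy
\begin{equation}\label{eq:WW}
W(gy)=\Psi(y)\,\cL(v_S)\,W'(g)\qquad(g\in\bJ_E^\iota,\ y\in S\cap J^1).
\end{equation}

Give $E^m=\Hom_F(V,F)$ the dual norm. Its balls are the $\fB$-stable lattices. Let $\Phi$ be the characteristic function of $\{y\in E_0^m:\|y-e^*\|<\|e^*\|\}$. Since $J^1\subset1+\fP$, both $\Phi$ and $\hat\Phi$ are invariant under $S\cap J^1$.

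By Proposition \ref{prop:support}, $I$ and $\tilde I$ are the same positive multiple of the integrals of their integrands over $S\cap\bJ=\bJ_E^\iota(S\cap J^1)$. By \eqref{eq:WW}, these integrands are right invariant under $S\cap J^1$. By \eqref{eq:fixed}, $Z$ and $\tilde Z$ reduce in the same way to integrals over $\bJ_E^\iota$. On this group $|\det_Fg|^{1/2}=|\det g|_{E_0}$. Hence there is a constant $A$, non-zero by Lemma \ref{lem:nonzero}, such that
\[
I(s,W,\Phi)=A\,Z(s,W',\Phi),\qquad\tilde I(s,W,\Phi)=t_0A\,\tilde Z(s,W',\Phi).
\]

For $g\in\bJ_E^\iota$, we have $\Phi(e^*g)\ne0$ exactly when $g\in\fB^\times$ and its reduction lies in the mirabolic subgroup. On that subgroup the Bessel function is supported on unitriangular matrices. It equals $1$ on those fixed by $\iota$, because $\iota$ inverts $\chi'$. So $Z(s,W',\Phi)$ is a positive constant, and
\[
\gamma(s,\pi(\tau),\wedge^2,\psi)=t_0\gamma^{\Fl}(s,\tau).
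\]

As $\bk$ is trivial on $F^\times$, the representation $\pi(\tau)$ is unitary when $\tau$ is. In that case both gamma factors have modulus one on $\operatorname{Re}s=\frac12$. This follows by applying each functional equation twice and taking complex conjugates. Hence $t_0=1$.

It remains to deduce \eqref{eq:main}. Let $\psi^\circ(x)=\psi'(\nu x)$, a standard character of $E_0$. For any representation $Y$ of $W_{E_0}$,
\[
\gamma(s,Y,\psi')=\det Y(\nu)^{-1}|\nu|_{E_0}^{(\frac12-s)\dim Y}\gamma(s,Y,\psi^\circ).
\]
Also $\lambda_{E/E_0}(\psi')=\omega_{E/E_0}(\nu)\lambda_{E/E_0}(\psi^\circ)$. Put $c_0=\nu^m(2\beta)^{m-1}$. Using \eqref{eq:detAs}, we rewrite \eqref{eq:BP} as
\[
\gamma(s,\pi,\wedge^2,\psi)=\omega_\tau(c_0)^{-1}|c_0|_E^{\frac m2(\frac12-s)}\lambda_{E/E_0}(\psi^\circ)^{-\binom m2}\gamma(s,\As\,\phi_\tau,\psi^\circ).
\]

If $\tau$ is unitary, the poles of $L(s,\pi,\wedge^2)$ and $L(s,\tilde\pi,\wedge^2)$ lie on $\operatorname{Re}s=0$ \cite[\S3.1]{YZ1}. So do those of the Asai $L$-factors. There is thus no cancellation in either gamma factor, and
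\[
L(s,\pi,\wedge^2)=L(s,\As\,\phi_\tau),\qquad L(s,\tilde\pi,\wedge^2)=L(s,(\As\,\phi_\tau)^\vee).
\]
An unramified twist extends this to all $\tau$. Now \eqref{eq:tame} and Proposition \ref{prop:finite}(3),(4) give \eqref{eq:main} with the stated $c$, as well as the criteria for poles.
\end{proof}

\begin{rem}
For a simple supercuspidal representation with $n$ even, $m=1$ and $\beta^{-n}$ is a uniformizer of $F$. We can take $\nu=\beta^{n-2}$. If $q$ is the order of the residue field of $F$, then
\[
\gamma(s,\pi,\wedge^2,\psi)=\tau(\beta)^{2-n}q^{(\frac n2-1)(\frac12-s)}\gamma(s,\tau|_{E_0^\times},\psi^\circ).
\]
This is the shape of the formula in \cite{YZ2}.
\end{rem}

\section{The remaining simple characters}\label{sec:rest}

We now prove Theorem \ref{thm:main} when $\theta$ is not self-dual, or $p=2$, or the level is zero.

\subsection{Preliminaries and notations}
Let $P$ be the wild inertia subgroup of $W_F$. If $K/F$ is tame and $Y$ is a representation of $W_K$, write $Y=Y^P\oplus Y^w$, where $Y^w$ has no $P$-fixed vectors. Put $\psi_K=\psi\circ\Tr_{K/F}$. This character is trivial on $\fp_K$ and non-trivial on the integers of $K$. We use the following four results.

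\medskip\noindent(A) \emph{If $\pi$ is supercuspidal with parameter $\sigma$, its Jacquet--Shalika $L$- and $\epsilon$-factors are those of $\wedge^2\sigma$.} The equality of $L$-factors is in \cite{KR}. The equality of $\epsilon$-factors is \cite[Theorem 1.2]{R}, which uses \cite{CST}.

\medskip\noindent(B) \emph{Let $T/F$ be the maximal tame subextension of $E/F$. There is an irreducible representation $\alpha$ of $P$ with stabilizer $W_T$, which extends to $W_T$, with the following property. For every extension $\rho$ of $\alpha$ to $W_T$, there is $\bk$ such that, for all $\tau$, the parameter of $\pi(\tau)$ is}
\[
\sigma_\phi=\Ind_{T/F}(\rho\otimes\phi).
\]
\emph{Here $\phi$ is the tame representation of $W_T$ whose restriction to $W_E$ is $\phi_\tau$.} This is the Comparison Theorem of \cite{BH2}, with the discrepancy character and the unramified sign of the level zero correspondence absorbed into $\bk$. By the Ramification Theorem there, $\theta$ is self-dual exactly when $\alpha^\vee$ is $W_F$-conjugate to $\alpha$.

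\medskip\noindent(C) \emph{If $Y^P=0$, there is $\delta(Y)\in K^\times/(1+\fp_K)$ such that, for every tame $R$,}
\[
\epsilon(s,Y\otimes R,\psi_K)=\det R(\delta(Y))^{-1}\epsilon(s,Y,\psi_K)^{\dim R}.
\]
See \cite[\S4]{DH} and \cite[2.3]{BH3}.

\medskip\noindent(D) \emph{If $Y$ is a real Galois representation with trivial first and second Stiefel--Whitney classes, then $\epsilon(\frac12,Y,\psi)=1$} \cite{D}.

\subsection{The wild part}
Let $\mathbf 1$ be the trivial representation of $W_T$ of dimension $m$.

\begin{prop}\label{prop:wild}
There is $c_1\in T^\times$ such that, for every tame $\phi$ of dimension $m$,
\[
\gamma(s,(\wedge^2\sigma_\phi)^w,\psi)=\epsilon(\tfrac12,(\wedge^2\sigma_{\mathbf 1})^w,\psi)\,\det\phi(c_1)^{-1}|c_1|_T^{\frac m2(\frac12-s)}.
\]
\end{prop}

\begin{proof}
Decompose $\sigma_\phi$ along the cosets $W_F/W_T$. Then $\wedge^2\sigma_\phi$ is a direct sum of terms $\Ind_{K/F}(A\otimes R(\phi))$, with $K/F$ tame, $A$ independent of $\phi$, and $R(\phi)$ tame. The terms are as follows.
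\begin{enumerate}
\item Two terms with $K=T$, where $(A,R(\phi))$ is $(\Sym^2\rho,\wedge^2\phi)$ or $(\wedge^2\rho,\Sym^2\phi)$.
\item One term for each orbit of unordered pairs $\{W_T,gW_T\}$ whose members are not exchanged by any element of $W_F$. Here $K=T\cdot gT$, $A=\rho\otimes{}^g\rho$ and $R(\phi)=\phi\otimes{}^g\phi$.
\item One term for each other orbit of pairs. Here $W_K$ is the stabilizer of the pair, $K'=T\cdot gT$ is quadratic over $K$, $A=\As(\rho|_{W_{K'}})\otimes\omega_{K'/K}$ and $R(\phi)=\As(\phi|_{W_{K'}})$.
\end{enumerate}
In each case $\det R(\phi)=\det R(\mathbf 1)\cdot(\det\phi\circ n_R)$ for a homomorphism $n_R:K^\times\to T^\times$. In the order listed, and using \eqref{eq:detAs}, $n_R(x)$ is
\[
x^{m-1},\qquad x^{m+1},\qquad\bigl(\Nm_{K/T}(x)\cdot g^{-1}\Nm_{K/gT}(x)\bigr)^m,\qquad\Nm_{K'/T}(x)^m.
\]
The wild part of a term is $\Ind_{K/F}(A^w\otimes R(\phi))$. Its $L$-factor is $1$, and its Langlands constant does not depend on $\phi$. So (C) gives the formula at $s=\frac12$, with
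\begin{equation}\label{eq:c1}
c_1=\prod n_R(\delta(A^w)),
\end{equation}
the product running over all terms. For general $s$, replace $\phi$ by $\phi\otimes|\cdot|_T^{(s-1/2)/2}$.
\end{proof}

\subsection{The tame part}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:flicker} covers self-dual $\theta$ of positive level for odd $p$. In the other cases we use (A) and (B), and we put
\begin{equation}\label{eq:C}
C=\epsilon(\tfrac12,\wedge^2\sigma_{\mathbf 1},\psi).
\end{equation}

Since $E/T$ is totally wildly ramified, the norm induces an isomorphism $E^\times/(1+\fp_E)\cong T^\times/(1+\fp_T)$. We have $|\cdot|_E=|\Nm_{E/T}(\cdot)|_T$ and $\omega_\tau=\det\phi\circ\Nm_{E/T}$. The regular character $\xi$ is the $[E:T]$-th power of the one attached to $\phi$. As $[E:T]$ is a power of $p$, the two give the same Gauss sums and the same triviality conditions. So Proposition \ref{prop:finite} applies to $\phi$ as stated.

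Suppose that $\theta$ is not self-dual. Then $A^P=0$ for every term, so $L(s,\pi,\wedge^2)=L(s,\tilde\pi,\wedge^2)=1$. Proposition \ref{prop:wild} gives \eqref{eq:main}, with $\Nm_{E/T}(c)\equiv c_1$.

Suppose that $\theta$ is self-dual. The conjugates of $\alpha$ indexed by $W_F/W_T$ are distinct. By Schur's lemma, exactly one term has $A^P\ne0$, and $A^P$ is a tame character. There are three cases.
\begin{itemize}
\item If $\alpha$ is orthogonal, then $K=T$ and $R=\wedge^2$.
\item If $\alpha$ is symplectic, then $K=T$ and $R=\Sym^2$.
\item Otherwise $\alpha^\vee\cong{}^g\alpha$ with $g\notin W_T$. As $\alpha$ and $\alpha^\vee$ have the same stabilizer, $gT=T$ and $g^2\in W_T$. So the term is of type (3), $T/K$ is quadratic and $R=\As$.
\end{itemize}

In level zero we take $\rho=1$. If $p=2$, every tame character of $T^\times$ is a square. In the third case $T/K$ is then unramified, and every tame character of $K^\times$ extends to a tame character of $T^\times$. Twisting $\rho$ by a tame character $\mu$ multiplies $A^P$ by $\mu^2$ in the first two cases, and by $\mu|_{K^\times}$ in the third. So we may choose $\rho$ with $A^P=1$. Then
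\[
(\wedge^2\sigma_\phi)^P=\Ind_{K/F}R(\phi),\qquad L(s,\pi,\wedge^2)=L(s,R(\phi)),\qquad L(s,\tilde\pi,\wedge^2)=L(s,R(\phi)^\vee).
\]

Write $\psi_K(x)=\psi^\circ(u_0x)$, with $\psi^\circ$ standard and $u_0$ a unit of $K$. By inductivity,
\[
\frac{\gamma(s,(\wedge^2\sigma_\phi)^P,\psi)}{\epsilon(\frac12,(\wedge^2\sigma_{\mathbf 1})^P,\psi)}=\det\phi(n_R(u_0))\,\frac{\gamma(s,R(\phi),\psi^\circ)}{\epsilon(\frac12,R(\mathbf 1),\psi^\circ)}.
\]
The last denominator is $1$ in the first two cases. In the third, $R(\mathbf 1)$ is a sum of trivial characters and $\binom m2$ copies of $\omega_{T/K}$, so it is $\lambda_{T/K}(\psi^\circ)^{\binom m2}$. Combine this with Proposition \ref{prop:wild}, \eqref{eq:tame} and Proposition \ref{prop:finite}(1)--(3). We obtain \eqref{eq:main}, with
\[
\Nm_{E/T}(c)\equiv c_1\,n_R(u_0)^{-1},
\]
together with the criteria for poles.

It remains to evaluate $C$. We have $\sigma_{\mathbf 1}=\sigma_1^{\oplus m}$, where $\sigma_1=\Ind_{T/F}\rho$ is irreducible. In the second and third cases, the description of the tame part for $m=1$ shows that $\wedge^2\sigma_1$ contains $\Ind_{K/F}1$. So $\sigma_1$ is symplectic, and in particular has finite image. Then $\wedge^2\sigma_{\mathbf 1}$ is the pullback of a real representation of a compact symplectic group. That group is connected and simply connected, so the first two Stiefel--Whitney classes vanish. By (D), $C=1$.

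In the first case $\rho$ is orthogonal. So $\wedge^2\sigma_{\mathbf 1}$ is self-dual, and $C^2=\det(\wedge^2\sigma_{\mathbf 1})(-1)=\pm1$. In level zero, $\sigma_{\mathbf 1}$ is trivial and $c_1=u_0=1$, so $C=c=1$.
\end{proof}

\begin{rem}
For kind I, the gamma factor depends on $\tau$ only through the number $\omega_\tau(c)$. If $\dim\alpha=1$, for example if $p\nmid n$, each $A$ is zero or a character. Then \eqref{eq:c1} and \eqref{eq:C} involve only abelian local constants and Langlands constants.
\end{rem}

\end{document}
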